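\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bH{\mathbb{H}}
\def\bL{\mathbb{L}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\eps{\varepsilon}

\begin{document}

\title[Wong--Zakai approximation with Lipschitz noise]
{Wong--Zakai approximation in the maximal regularity norm for
semilinear SPDEs with Lipschitz noise coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{SPDE, Wong--Zakai approximation, support theorem,
maximal regularity, rate of convergence}
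\subjclass[2020]{35R60, 60H15}

\begin{abstract}
We consider the equation
$du=[a^{ij}(t,x)D_{ij}u+f(u,t,x)]\,dt+\sum_{k=1}^m g^k(u)\,dw^k$
in $\bR^d$. We prove that its Wong--Zakai approximations converge in
probability in the space
$L_p([0,T],H^2_p)\cap C([0,T],B^{2-2/p}_{pp})$ for every $p\ge2$.
For the polygonal approximation, $g$ only has to be Lipschitz, which is
the hypothesis of the existence theory. For general adapted
approximations one continuous bounded derivative is enough.
For smoother $g$ we describe the support of the law of $u$ in the same
space, and we show that the polygonal scheme has the exact rate
$(n^{-1}\log n)^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

E.~Wong and M.~Zakai \cite{WZ} discovered that a smooth approximation
$w_n$ of a Wiener process $w$ leaves a trace in the limit. To recover the
It\^o equation $dy=\sigma(y)\,dw$ from ordinary differential equations,
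one has to take them in the form
$$
dy_n=\sigma(y_n)\,dw_n-\tfrac12(\sigma D\sigma)(y_n)\,dt .
$$
D.~Stroock and S.~Varadhan \cite{SV} used such approximations to describe
the support of a diffusion. Later V.~Mackevi\v cius \cite{M85,M86} and
I.~Gy\"ongy \cite{G88} developed an approach to these questions based on
integration by parts and Girsanov's theorem. The limiting equation is well
posed for Lipschitz $\sigma$, whereas the standard proofs need two
derivatives of $\sigma$. For stochastic partial differential equations
(SPDEs) there is a second gap: convergence is usually obtained in a weaker
norm than the one in which the equation is solved.

Linear parabolic SPDEs were treated in \cite{G88b}. For linear equations
with smooth coefficients, I.~Gy\"ongy and P.~Stinga \cite{GS} showed that
the polygonal scheme converges with every order less than $1/2$. Orders
less than $1/2$ were obtained for semilinear equations in Hilbert spaces by
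T.~Nakayama and S.~Tappe \cite{NT}. Convergence and support theorems in the
variational setting are found in \cite{MZ,KKM}. In \cite{NT,KKM} the noise
coefficient is twice Fr\'echet differentiable on the state space, and a
composition operator on $L_2(\bR^d)$ has this property only if it is
linear. Rough path methods do allow composition operators, provided that
they are smooth; see \cite{DGT}. For ordinary stochastic equations with
singular coefficients there are Wong--Zakai theorems in which the singular
coefficients are first replaced by smooth ones \cite{LRS,GL}.

Let $L=\sum_{i,j}a^{ij}(t,x)D_{ij}$ be uniformly elliptic, with
coefficients that may be random and only measurable in $t$.
We study the following equation in $\bR^d$:
\begin{equation}\label{spde}
du=[Lu+f(u)]\,dt+g^k(u)\,dw^k,\qquad u(0)=u_0 .
\end{equation}
Here $f$ is a first-order term, and repeated indices
$k,l\in\{1,\dots,m\}$ are always summed. The approximating equation is
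\begin{equation}\label{wz}
\partial_tu_n=Lu_n+f(u_n)-\tfrac12 b_n(u_n)+g^k(u_n)Dw^k_n,
\qquad u_n(0)=u_0,
\end{equation}
where $b_n$ is the correction $b=g^kDg^k$ or an approximation of it.

The closest earlier work, and the starting point of this one, is the paper
of T.~Yastrzhembskiy \cite{Y}. He takes $b_n=b$ and assumes that either $g$
is linear, or $g\in C^{2+\eps}$ and $a$ is Lipschitz in $x$. For $p>d+2$ he
proves convergence in probability, and a support theorem, in
$C^\theta([0,T],H^{2-\mu}_p)$, where $\mu<1-d/p$ and
$0<\theta<\mu/2-1/p$. We know of no stronger result for \eqref{spde}.
Our theorems contain these two and go further in the following ways.
\begin{itemize}
\item Convergence holds in
$L_p([0,T],H^2_p)\cap C([0,T],B^{2-2/p}_{pp})$, the path space of the
$L_p$-theory, with no loss of derivatives. Every $p\ge2$ is allowed, and
for $p>2$ the H\"older spaces above are covered for all $\mu<1$.
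\item For the polygonal approximation $g$ is merely Lipschitz. It may
vanish on any closed set, and it is not smoothed in the noise term of
\eqref{wz}. For the whole class of approximations used in \cite{Y}, it
suffices that $Dg$ be continuous and bounded.
\item If $p>d$ and $Dg$ is locally Lipschitz, then $a$ only has to be
uniformly continuous in $x$.
\item The support theorem holds in the same space, and for $p>d$ and
$g\in C^3$ the polygonal scheme has the exact order $(n^{-1}\log n)^{1/2}$
there.
\end{itemize}
We do not obtain a support theorem or a rate for merely Lipschitz $g$.

We now outline the proof. Put $\xi=w-w_n$. The method of \cite{M85,G88},
applied to \eqref{spde} in \cite{Y}, removes the large term $g^k(u_n)Dw^k_n$
by adding the corrector $\xi^kg^k(u_n)$ to $u_n$. Under our assumptions this
function does not belong to $H^2_p$. We use instead
$$
\xi^k e^{|\xi|^2\Delta}g^k(u_n),
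$$
which is the classical extension formula of trace theory with $\xi$ as the
normal variable. It gains one derivative, and the resulting errors are
controlled by the quantity $|\xi||Dw_n|$ that is already present in the
problem. N.V.~Krylov's $L_p$-theory \cite{Kr} then gives bounds uniform
in $n$. When $g$ is only Lipschitz, we must also show that $u_n(t,x)$ spends
little time in any small set on which $g$ stays away from zero. We deduce
this from local time estimates for the corrected process and from the fact
that $u_n(\cdot,x)$ is almost linear on each time step. The passage from
approximation to support follows \cite{M86,Y}, and the upper bound for the
rate is a quantitative form of the argument of \cite{Y}.

\section{Statement of the main results}

\textit{Basic notations and definitions.}
We fix $T\in(0,\infty)$ and $p\in[2,\infty)$. The filtration $(\cF_t)$
satisfies the usual conditions, and $w$ is an $m$-dimensional
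$(\cF_t)$-Wiener process. The symbol $D$ denotes the derivative of a
function of one variable, and $y_x$ is the gradient of $y$. Constants are
denoted by $N$. We write $X_n=O_P(c_n)$ if $X_n/c_n$ is bounded in
probability.

Let $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p(\bR^d)$, with norm
$\|\cdot\|_{\gamma,p}$, and let $\|\cdot\|_p$ be the norm of $L_p$. Put
$\cB=B^{2-2/p}_{pp}(\bR^d)=(L_p,H^2_p)_{1-1/p,p}$. Recall that
$H^{2-2/p}_p\subset\cB\subset H^1_p$ and
\begin{equation}\label{interp}
\|y\|_{\cB}\le N\|y\|_{1,p}^{2/p}\|y\|_{2,p}^{1-2/p}.
\end{equation}
Our path spaces are
$$
\cX(t)=L_p([0,t],H^2_p)\cap C([0,t],\cB),\qquad
\cV(t)=C^\theta([0,t],H^{2-\mu}_p).
$$
All statements about $\cV$ refer to $p>2$ and to arbitrary fixed
$\mu\in(2/p,1)$ and $\theta\in(0,\mu/2-1/p)$. For a stopping time
$\tau\le T$, let $\bH^\gamma_p(\tau)$ be the space of predictable processes
with $E\int_0^\tau\|z\|^p_{\gamma,p}\,dt<\infty$, and let
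$\bL_p(\tau)=\bH^0_p(\tau)$.

\begin{definition}
Let $j\in\{1,2\}$. We write $z\in\cH^j_p(\tau)$ if $z\in\bH^j_p(\tau)$,
$z(0)\in L_p(\Omega,\cF_0,\cB)$, and $dz=F\,dt+G^k\,dw^k$ on $[0,\tau]$ in
the sense of distributions, with $F\in\bH^{j-2}_p(\tau)$ and
$G\in\bH^{j-1}_p(\tau)$. The norm is the sum of the norms of $z$, $z(0)$,
$F$ and $G$ in these four spaces.
\end{definition}

Such a process has a version that is continuous in $H^{j-1}_p$, and in
$\cB$ if $j=2$. Moreover,
\begin{equation}\label{emb}
\begin{gathered}
E\sup_{t\le\tau}\|z(t)\|^p_{j-1,p}\le N\|z\|^p_{\cH^j_p(\tau)},\\
E\|z\|^p_{\cX(\tau)}+E\|z\|^p_{\cV(\tau)}\le N\|z\|^p_{\cH^2_p(\tau)},
\end{gathered}
\end{equation}
with $N$ independent of $\tau$. The bound in $\cV$ is Theorem 7.2 of
\cite{Kr}. The bound in $\cX$ is classical for $p=2$. For $p>2$ it follows
from the trace theorem for the heat equation and Theorem 1.2 of \cite{NVW}.
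The first inequality is a consequence of it; for $j=1$ one applies
$(1-\Delta)^{-1/2}$.

\medskip
\textit{Assumptions.} Let $K\ge1$ be a constant.

$(A1)$ The symmetric matrix $a(\omega,t,x)$ is predictable in $(\omega,t)$
and has eigenvalues in $[K^{-1},K]$. It is uniformly continuous in $x$,
uniformly in $(\omega,t)$.

$(A2)$ For $y\in H^1_p$, $f(y)=f(y,t,\cdot)$ is a predictable $L_p$-valued
process. Also $f(0)\in\bL_p(T)$ and $\|f(y)-f(y')\|_p\le K\|y-y'\|_{1,p}$.

$(A3)$ The function $g:\bR\to\bR^m$ is Lipschitz with constant $K$, and
$g(0)=0$.

$(A4)$ At least one of the following holds:
(a) $a$ is Lipschitz in $x$, uniformly in $(\omega,t)$;
(b) $g$ is linear;
(c) $p>d$, $g\in C^1$, and $Dg$ is locally Lipschitz.

$(A5)$ $u_0\in L_p(\Omega,\cF_0,\cB)$.

$(A6)$ We have $w_n(t)=\int_0^tDw_n\,dr$, where $Dw_n$ is predictable and
bounded by a constant depending on $n$. The processes
$$
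\delta w_n=w-w_n,\qquad
s^{kl}_n(t)=\int_0^t\delta w^k_n\,dw^l_n-\delta_{kl}t/2
$$
tend to zero in probability, uniformly on $[0,T]$. The variables
$\int_0^T|Ds_n|^p\,dt$ and $\|\delta w_n\|_{C^\eps[0,T]}$, for each
$\eps<1/2$, are bounded in probability.

Assumption $(A6)$ is implied by the corresponding assumption of \cite{Y}.
Its main example is the following (see Appendix A).

\begin{definition}\label{poly}
Let $h=1/n$, $t_i=ih$, $\Delta_0=0$, and $\Delta_i=w(t_i)-w(t_{i-1})$ for
$i\ge1$. Let $\varkappa$ truncate each coordinate of a vector to $[-1,1]$.
The \emph{polygonal approximation} is given by $w_n(0)=0$ and
$Dw_n=h^{-1}\varkappa(\Delta_i)$ on $(t_i,t_{i+1}]$.
\end{definition}

We put $Dg=0$ where $g$ is not differentiable, and set
$$
b^{kl}=g^lDg^k,\qquad b=b^{kk}.
$$
The functions $b_n$ are always Borel, with $|b_n|\le K|g|$. We use the
following conditions, in which $C^r$ does not imply boundedness.

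$(C)$ $g\in C^1$, $b_n\to b$ locally uniformly, and $(A6)$ holds.

$(L)$ $b_n\to b$ almost everywhere, and $w_n$ is the polygonal
approximation.

$(S)$ $g\in C^1$, $Dg$ is locally Lipschitz, and $|g||D^2g|\le K$ almost
everywhere.

\medskip
\textit{Remarks on existence and uniqueness.}
We rely on Theorem 5.1 of \cite{Kr} in the following form. Assume $(A1)$,
and let $j=2$, or let $j=1$ and $(A4)$(a) hold. Then the equation
$dz=(Lz+F)\,dt+G^k\,dw^k$ with given $z(0)$ has a unique solution in
$\cH^j_p(\tau)$, and
\begin{equation}\label{lin}
\|z\|^p_{\cH^j_p(\tau)}\le NE\|z(0)\|^p_{\cB}
+NE\int_0^\tau(\|F\|^p_{j-2,p}+\|G\|^p_{j-1,p})\,dt
\end{equation}
whenever the right-hand side is finite. Here $N$ does not depend on
$\tau\le T$. Initial data in $\cB$ are reduced to zero by subtracting
$e^{t\Delta}z(0)$.

Under $(A1)$--$(A5)$, equation \eqref{spde} has a unique solution of class
$\cH^2_p(T)$ by Lemma \ref{wp}. The same lemma applies to \eqref{wz}, and to
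\eqref{vn} below, whenever $b_n$ is Lipschitz. Lipschitz functions $b_n$
with the required convergence always exist. After increasing $K$, one can
take the derivative-free correction of E.~Platen
(see \cite[Section 11.1]{KP}),
$$
b_n(y)=\lambda_n^{-1}\sum_{k=1}^m\big[g^k(y+\lambda_ng^k(y))-g^k(y)\big],
$$
with any positive $\lambda_n\to0$. If $b$ has a Lipschitz version, one can
take that version as $b_n$. This is so under $(S)$, and also for $g(y)=|y|$
or $g(y)=|\sin y|$. For other choices of $b_n$ our theorems apply to any
solutions that exist; their uniqueness is not used.

\medskip
\textit{Statement of the main results.}
Assumptions $(A1)$--$(A5)$ are in force from now on, and $u$ is the
solution of \eqref{spde} of class $\cH^2_p(T)$.

\begin{theorem}\label{thm1}
Assume $(C)$ or $(L)$, and let $u_n$ be solutions of \eqref{wz} of class
$\cH^2_p(T)$. Then
$$
\|u_n-u\|_{\cX(T)}\to0,\qquad \|u_n-u\|_{\cV(T)}\to0
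$$
in probability as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
Assume $(S)$, and let $a$, $f$, $u_0$ be nonrandom. For a Lipschitz function
$\varphi:[0,T]\to\bR^m$ with $\varphi(0)=0$, let $\cR(\varphi)$ be the unique
solution in $\cX(T)$ of
$$
\partial_tz=Lz+f(z)-\tfrac12b(z)+g^k(z)D\varphi^k,\qquad z(0)=u_0 .
$$
Let $\cY$ be any of the spaces $\cX(T)$, $\cV(T)$, $\cX(T)\cap\cV(T)$. Then
the support of the law of $u$ in $\cY$ is the closure in $\cY$ of the set of
all $\cR(\varphi)$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $p>d$, $g\in C^3$, $b_n=b$, and let $(A6)$ hold. Let $u_n$ be solutions
of \eqref{wz} of class $\cH^2_p(T)$.

$(i)$ If $\eps_n\to0$ and
$\sup_{t\le T}(|\delta w_n|+|s_n|)=O_P(\eps_n)$, then
$\|u_n-u\|_{\cX(T)}=O_P(\eps_n)$.

$(ii)$ For the polygonal approximation one can take
$\eps_n=(n^{-1}\log n)^{1/2}$. With this choice, for every $k$ and
$\delta>0$,
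$$
P\Big(\sup_{t\le T}\|u_n(t)-u(t)\|_p\ge
\big(\tfrac12\|g^k(u_0)\|_p-\delta\big)\eps_n\Big)\to1 .
$$
Hence the rate is exact unless $g(u_0)=0$ almost surely.
\end{theorem}

As in \cite{Y}, the first two theorems follow from one approximation result.

\begin{theorem}\label{thm4}
Let either $(\alpha,\beta)=(1,0)$ and one of $(C)$, $(L)$ hold, or
$(\alpha,\beta)=(-1,1)$ and both $(C)$ and $(S)$ hold. Put
$c_0=\alpha^2/2+\alpha\beta$. Let $v$ and $v_n$ be solutions of class
$\cH^2_p(T)$, with initial value $u_0$, of
\begin{align}
dv&=[Lv+f(v)]\,dt+(\alpha+\beta)g^k(v)\,dw^k,\label{v}\\
dv_n&=[Lv_n+f(v_n)-c_0b_n(v_n)+\alpha g^k(v_n)Dw^k_n]\,dt
+\beta g^k(v_n)\,dw^k.\label{vn}
\end{align}
Then $v_n-v\to0$ in probability in $\cX(T)$ and in $\cV(T)$.
\end{theorem}

\section{Auxiliary results}

\begin{lemma}\label{stab}
Let $j=2$, or let $j=1$ and $(A4)$\textup{(a)} hold. Let
$z\in\cH^2_p(\tau)$ satisfy
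$$
dz=(Lz+F_0+F)\,dt+G^k\,dw^k,\qquad z(0)=0,
$$
where $F_0,F,G$ are predictable and, on $(0,\tau]$,
$$
\|F_0\|_p\le K\|z\|_{1,p},\qquad
\|F\|_{j-2,p}+\|G\|_{j-1,p}\le\Lambda\|z\|_{j-1,p}+\rho .
$$
Here $\rho\ge0$ is measurable, and $\Lambda\ge0$ is predictable with
$\int_0^\tau\Lambda^p\,dt\le R$ for a constant $R$. Then
$\|z\|^p_{\cH^j_p(\tau)}\le N(R)E\int_0^\tau\rho^p\,dt$.
\end{lemma}

\begin{proof}
Let $z_1\in\cH^2_p(\tau)$ solve $\partial_tz_1=Lz_1+F_0$ with $z_1(0)=0$.
Put $z_2=z-z_1$ and
$Z(t)=\sup_{s\le t}(\|z_1(s)\|^p_{1,p}+\|z_2(s)\|^p_{j-1,p})$.
For any stopping time $\sigma\le\tau$, \eqref{lin} gives
\begin{gather*}
\|z_2\|^p_{\cH^j_p(\sigma)}\le NE\int_0^\sigma(\Lambda^pZ+\rho^p)\,dt,\\
\|z_1\|^p_{\cH^2_p(\sigma)}\le NE\int_0^\sigma\|z\|^p_{1,p}\,dt
\le NE\int_0^\sigma Z\,dt+N\|z_2\|^p_{\cH^j_p(\sigma)} .
\end{gather*}
By \eqref{emb}, it follows that
\begin{equation}\label{gron}
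EZ(\sigma)+\|z\|^p_{\cH^j_p(\sigma)}
\le N_1E\int_0^\sigma[(1+\Lambda^p)Z+\rho^p]\,dt .
\end{equation}
Let $\sigma_i$ be the minimum of $\tau$ and the first time at which
$\int_0^t(1+\Lambda^p)\,ds$ reaches $i/(2N_1)$. Since $Z$ is nondecreasing,
$$
EZ(\sigma_{i+1})\le N_1(T+R)EZ(\sigma_i)+\tfrac12EZ(\sigma_{i+1})
+N_1E\int_0^\tau\rho^p\,dt .
$$
We have $EZ(\tau)<\infty$, $Z(\sigma_0)=0$, and $\sigma_i=\tau$ for
$i\ge2N_1(T+R)$. Hence $EZ(\tau)\le NE\int_0^\tau\rho^p\,dt$, and
\eqref{gron} finishes the proof.
\end{proof}

\begin{lemma}\label{wp}
Equation \eqref{spde} has a solution $u\in\cH^2_p(T)$. Any solution of class
$\cH^2_p(\tau)$ coincides with $u$ on $[0,\tau]$.
\end{lemma}

\begin{proof}
Suppose first that $g(u)$ is replaced either by a given element of
$\bH^1_p(T)$ or by a globally Lipschitz map of $H^1_p$ into $(H^1_p)^m$. Then
Picard iteration, \eqref{lin} and \eqref{emb} give a unique solution in
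$\cH^2_p(T)$.

Assume $(A4)$(a). Put $u^0=0$, and let $u^{i+1}$ be the solution with noise
coefficient $g(u^i)\in\bH^1_p(T)$. For $i\ge2$, Lemma \ref{stab} with $j=1$
and \eqref{emb} give
$$
\|u^{i+1}-u^i\|^p_{\cH^1_p(t)}
\le N\int_0^t\|u^i-u^{i-1}\|^p_{\cH^1_p(s)}\,ds .
$$
So $u^i$ converges in $\cH^1_p(T)$ to a solution $u$. Since
$f(u)\in\bL_p(T)$ and $g(u)\in\bH^1_p(T)$, the linear theory gives
$u\in\cH^2_p(T)$. Uniqueness follows from Lemma \ref{stab} with $j=1$ and
$\rho=0$.

Under $(A4)$(b) or (c), the map $y\mapsto g(y)$ is Lipschitz on bounded
subsets of $H^1_p$ (Lemma \ref{comp}). After stopping, Lemma \ref{stab} with
$j=2$ gives uniqueness. For existence, compose $g$ with the radial retraction
of $H^1_p$ onto the ball of radius $R$. The resulting maps are globally
Lipschitz and are bounded by $N\|y\|_{1,p}$ with $N$ independent of $R$. By
\eqref{lin}, \eqref{emb} and Gronwall's inequality, the corresponding
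solutions are bounded in $\cH^2_p(T)$ uniformly in $R$. They agree until they
leave the smaller ball, and the probability of leaving the ball of radius $R$
is at most $NR^{-p}$. Thus they patch together into a solution, which belongs
to $\cH^2_p(T)$ by Fatou's lemma.
\end{proof}

Next we introduce the operators used in the corrector. For $\xi\in\bR^m$ put
$S=e^{|\xi|^2\Delta}$, $\Phi_k=\Phi_k(\xi)=\xi^kS$, and
\begin{gather*}
U_{kl}=\partial_{\xi^l}\Phi_k-\delta_{kl}
=\delta_{kl}(S-1)+2\xi^k\xi^l\Delta S,\\
V_k=\tfrac12\Delta_\xi\Phi_k=\xi^k[(m+2)\Delta S+2|\xi|^2\Delta^2S].
\end{gather*}
We measure errors by the interpolation functional
$$
\cK_\gamma(r,y)=\inf_{y'}\big(\|y-y'\|_{\gamma,p}+r\|y'\|_{\gamma+1,p}\big).
$$
It is nondecreasing in $r$ and is bounded by $\|y\|_{\gamma,p}$ and by
$r\|y\|_{\gamma+1,p}$. It is $1$-Lipschitz in $y\in H^\gamma_p$. Therefore it
tends to zero as $r\to0$, uniformly on compact subsets of $H^\gamma_p$.

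\begin{lemma}\label{ops}
For $|\xi|,|\xi'|\le1$ and $y\in H^\gamma_p$,
\begin{gather*}
\|\Phi y\|_{\gamma,p}\le N|\xi|\|y\|_{\gamma,p},\qquad
\|(\Phi(\xi)-\Phi(\xi'))y\|_{\gamma,p}\le N|\xi-\xi'|\|y\|_{\gamma,p},\\
\|\Phi y\|_{\gamma+1,p}+\|Uy\|_{\gamma,p}+\|(S-1)y\|_{\gamma,p}
+\|Vy\|_{\gamma-1,p}\le N\cK_\gamma(|\xi|,y),\\
\|Uy\|_{\gamma-1,p}\le N|\xi|\,\cK_\gamma(|\xi|,y).
\end{gather*}
\end{lemma}

\begin{proof}
Let $r=|\xi|>0$. The heat semigroup satisfies
$\|Sy\|_{\gamma+i,p}\le Nr^{-i}\|y\|_{\gamma,p}$ for $i\ge0$, and
$\|(S-1)y\|_{\gamma,p}\le Nr^i\|y\|_{\gamma+i,p}$ for $i=0,1,2$. Hence each
norm on the left in the second line is bounded both by $N\|y\|_{\gamma,p}$
and by $Nr\|y\|_{\gamma+1,p}$. The norm in the third line obeys the same two
bounds multiplied by $r$. Now write $y=(y-y')+y'$. The first line follows
because $S$ and $U$ are uniformly bounded on $H^\gamma_p$.
\end{proof}

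For the rest of this section we work in the setting of Theorem \ref{thm4}.
We abbreviate
$$
\xi=\delta w_n,\qquad\eta=Dw_n,\qquad\Lambda=1+|\xi||\eta| .
$$
Since $\xi^k\eta^l=Ds^{kl}_n+\delta_{kl}/2$, the quantities $\Lambda$ and
$1+|Ds_n|$ are comparable. Put $q=p$ under $(C)$ and $q=2p$ under $(L)$.
Choose numbers $r_n\in(0,1]$ such that $r_n\to0$ and
$P(\sup_{t\le T}|\xi|\ge r_n)\to0$. For $R\ge1$ define
\begin{gather*}
\sigma_n=T\wedge\inf\Big\{t:\ \|v(t)\|_{1,p}+\int_0^t\Lambda^q\,ds\ge R
\ \text{ or }\ |\xi(t)|\ge r_n\Big\},\\
\tau_n=\sigma_n\wedge\inf\{t:\ \|v_n(t)-v(t)\|_{1,p}\ge1\}.
\end{gather*}
Estimates for processes are understood on $(0,\tau_n]$, where
$\|v_n\|_{1,p}\le R+1$. Constants $N$ may depend on $R$ but not on $n$. Put
\begin{gather*}
G^k=g^k(v_n),\qquad B^{kl}=b^{kl}(v_n),\qquad A=Lv_n+f(v_n)-c_0b_n(v_n),\\
Y^k=Dg^k(v_n)A+\tfrac12\beta^2(|g|^2D^2g^k)(v_n),
\end{gather*}
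where the last term is absent if $\beta=0$. Then
\begin{equation}\label{basic}
\|G\|_{1,p}+\|B\|_p\le N,\qquad
\|A\|_p+\|Y\|_p\le N(\|v_n\|_{2,p}+\|f(0)\|_p).
\end{equation}
The corrector and the corrected process are
$$
\Pi=\Phi_k(\xi)G^k,\qquad\bar v_n=v_n+\alpha\Pi .
$$
By Lemma \ref{ops},
\begin{equation}\label{Pi}
\|\Pi\|_{1,p}\le N|\xi|,\qquad\|\Pi\|_{2,p}\le N\cK_1(r_n,G)\le N .
\end{equation}

\begin{lemma}\label{ito}
We have $\bar v_n\in\cH^2_p(\tau_n)$, $\bar v_n(0)=u_0$, and
\begin{equation}\label{bar}
\begin{aligned}
d\bar v_n={}&[L\bar v_n+f(v_n)+\alpha^2B^{kl}Ds^{kl}_n+c_0(b-b_n)(v_n)
+\alpha\cE]\,dt\\
&+[(\alpha+\beta)G^l+\alpha\Sigma^l]\,dw^l .
\end{aligned}
\end{equation}
Here $\|\Sigma\|_p\le Nr_n$ and
\begin{equation}\label{err}
\|\cE\|_{j-2,p}+\|\Sigma\|_{j-1,p}
\le N\Lambda[\cK_{j-1}(r_n,G)+\cK_{j-2}(r_n,B)]+Nr_n\|Y\|_p
\end{equation}
for $j=2$, and also for $j=1$ if $(A4)$\textup{(a)} holds.
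\end{lemma}

\begin{proof}
The coefficients of $dv_n$ belong to $\bL_p(T)$. By the stochastic Fubini
theorem, $v_n$ has a jointly measurable version that is a real It\^o process
for almost every $x$. For such $x$,
$$
dG^k=(Y^k+\alpha B^{kl}\eta^l)\,dt+\beta B^{kl}\,dw^l .
$$
If $\beta=0$, this is the chain rule for a Lipschitz function of an
absolutely continuous function. It holds for any version of $Dg$, because
$\partial_tv_n=0$ almost everywhere on the preimage of a null set. If
$\beta=1$, it is It\^o's formula for a function with locally Lipschitz
derivative.

For $\chi\in C^\infty_0(\bR^d)$ we have $(\Pi,\chi)=(G^k,\Phi_k(\xi)\chi)$,
and $\xi\mapsto\Phi_k(\xi)\chi$ is a smooth map into the Schwartz space. We
apply the product rule for almost every $x$, use $d\xi=dw-\eta\,dt$, and
integrate in $x$. This gives
\begin{align*}
d\Pi={}&\big[\Phi_kY^k+\alpha\xi^k\eta^lSB^{kl}
-\eta^l(G^l+U_{kl}G^k)+V_kG^k\\
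&\quad+\beta(B^{kk}+U_{kl}B^{kl})\big]\,dt
+\big[G^l+U_{kl}G^k+\beta\Phi_kB^{kl}\big]\,dw^l .
\end{align*}
Multiply by $\alpha$ and add \eqref{vn}. The terms $\alpha G^l\eta^l$ cancel,
and
$$
\alpha^2\xi^k\eta^lB^{kl}+\alpha\beta B^{kk}
=\alpha^2B^{kl}Ds_n^{kl}+c_0b(v_n).
$$
We obtain \eqref{bar} with $\Sigma^l=U_{kl}G^k+\beta\Phi_kB^{kl}$ and
$$
\cE=-L\Pi+V_kG^k-\eta^lU_{kl}G^k+\alpha\xi^k\eta^l(S-1)B^{kl}
+\beta U_{kl}B^{kl}+\Phi_kY^k .
$$
We have $\|L\Pi\|_{j-2,p}\le N\|\Pi\|_{j,p}$; for $j=1$ this uses the
Lipschitz continuity of $a$. Now \eqref{err} follows from Lemma \ref{ops},
with $\gamma=j-1$ for the terms containing $G$ and $\gamma=j-2$ for those
containing $B$. The same lemma and \eqref{basic} give $\|\Sigma\|_p\le Nr_n$.
Finally, \eqref{basic}, \eqref{Pi} and \eqref{err} show that
$\bar v_n\in\cH^2_p(\tau_n)$.
\end{proof}

\begin{lemma}\label{apriori}
For all large $n$ and all $s,t\in[0,T]$,
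\begin{gather}
\|\bar v_n\|_{\cH^2_p(\tau_n)}+\|v_n\|_{\bH^2_p(\tau_n)}
+\|A\|_{\bL_p(\tau_n)}+\|Y\|_{\bL_p(\tau_n)}\le N,\label{bound}\\
E\|v_n(t\wedge\tau_n)-v_n(s\wedge\tau_n)\|^p_p\le N(|t-s|^{p/2}+r_n^p).
\label{time}
\end{gather}
\end{lemma}

\begin{proof}
Apply \eqref{lin} to \eqref{bar}. By \eqref{basic}, \eqref{Pi} and
\eqref{err} with $j=2$,
$$
\|\bar v_n\|_{\cH^2_p(\tau_n)}\le N+Nr_n\|Y\|_{\bL_p(\tau_n)}
\le N+Nr_n\|\bar v_n\|_{\cH^2_p(\tau_n)} .
$$
This gives \eqref{bound} for large $n$. Thus the drift of $\bar v_n$ is
bounded in $\bL_p(\tau_n)$, while the $L_p$ norm of its diffusion coefficient
is at most $N$. The H\"older and Burkholder--Davis--Gundy inequalities give
\eqref{time} for $\bar v_n$, without the term $r_n^p$. It remains to use
$\|\Pi\|_p\le Nr_n$.
\end{proof}

The next lemma is the one that allows $Dg$ to be discontinuous.

\begin{lemma}\label{occ}
Assume $(L)$, so that $(\alpha,\beta)=(1,0)$. Fix $M,\delta>0$, and let
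$\nu_n$ be the restriction of $dP\,dt\,dx$ to $\{0<t\le\tau_n,\ |x|\le M\}$.
For every $\eps>0$ there are $\kappa>0$ and $n_0$ such that
$$
\nu_n(v_n\in\Gamma)\le\eps
$$
for all $n\ge n_0$ and all Borel sets $\Gamma\subset\{|g|\ge\delta\}$ of
Lebesgue measure $|\Gamma|\le\kappa$.
\end{lemma}

\begin{proof}
It suffices to prove that $\nu_n(v_n\in\Gamma_n)\to0$ whenever $n\to\infty$
along a subsequence, $\Gamma_n\subset\{|g|\ge\delta\}$, and
$|\Gamma_n|\to0$. Put $I=I_{\Gamma_n}(v_n)$. Below, convergence in measure
refers to the measures $\nu_n$, whose total masses are bounded.

\textit{Step 1.} For almost every $x$, $\bar v_n(\cdot\wedge\tau_n,x)$ is a
continuous semimartingale with diffusion coefficient $G+\Sigma$. Denote its
drift by $\bar F$ and its local time at the level $y$ by $\ell^y(x)$.
Tanaka's formula gives
$$
\sup_yE\ell^y_{\tau_n}(x)\le2E\int_0^{\tau_n}|\bar F|\,dt
+\Big(E\int_0^{\tau_n}|G+\Sigma|^2\,dt\Big)^{1/2}.
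$$
By \eqref{bound}, the integral of the right-hand side over $|x|\le M$ is at
most $N$. Hence the occupation time formula gives, for Borel $\phi\ge0$,
$$
\int\phi(\bar v_n)|G+\Sigma|^2\,d\nu_n\le N\int_\bR\phi(y)\,dy .
$$
Let $\cM$ be the centered Hardy--Littlewood maximal operator on $\bR$, and
put $m_n=(\cM I_{\Gamma_n})(\bar v_n)$. Since $\cM$ is bounded on $L_2$,
$$
\int m_n^2|G+\Sigma|^2\,d\nu_n\le N|\Gamma_n|\to0 .
$$
We have $|G|\ge\delta$ where $I=1$, and $\Sigma\to0$ in measure. Therefore
\begin{equation}\label{mn}
m_nI\to0\quad\text{in measure.}
\end{equation}

\textit{Step 2.} For $t\in(t_i,t_{i+1}]$, with $t_{-1}=0$, put
$$
e=g(v_n(t_{i-1}\wedge\tau_n,x)),\qquad
\zeta=h^{-1/2}e\cdot\varkappa(\Delta_i).
$$
Then $\zeta$ is constant in $t$ on each step, and
$$
h^{1/2}\partial_tv_n=\zeta+\rho,\qquad
\rho=h^{1/2}A+(G-e)\cdot h^{1/2}\eta .
$$
By \eqref{time}, $\int|G-e|^p\,d\nu_n\to0$. Together with \eqref{bound} and
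Lemma \ref{polylem}, this gives $\int|\rho|\,d\nu_n\to0$. For $i\ge1$, the
Gaussian vector $\Delta_i$ is independent of $e$, and the probability that it
is truncated tends to zero. Consequently, for every $c>0$,
\begin{equation}\label{anti}
\begin{aligned}
\nu_n(I=1,\ |\zeta|\le c)
&\le\nu_n(|G-e|>\delta/2)+\nu_n(|e|\ge\delta/2,\ |\zeta|\le c)\\
&\le o(1)+Nc/\delta .
\end{aligned}
\end{equation}

\textit{Step 3.} Let $J$ be the intersection of $(0,\tau_n]$ with the step
containing $t$. Write $\langle\phi\rangle=h^{-1}\int_J\phi\,ds$, and note that
$\int\langle|\phi|\rangle\,d\nu_n\le\int|\phi|\,d\nu_n$. Put
$$
X=\langle I\rangle\in[0,1],\qquad\varpi=|\Pi|+\int_J|\partial_tv_n|\,ds .
$$
By \eqref{Pi}, \eqref{bound} and Lemma \ref{polylem},
$\int h^{-1/2}\varpi\,d\nu_n\le N$. All values $v_n(s,x)$, $s\in J$, lie
within distance $\varpi$ of $\bar v_n(t,x)$. The change of variables formula
therefore gives
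$$
\Big|\int_JI_{\Gamma_n}(v_n)\,\partial_tv_n\,ds\Big|
\le\big|\Gamma_n\cap[\bar v_n-\varpi,\bar v_n+\varpi]\big|\le2\varpi m_n .
$$
Since $\zeta X=\langle Ih^{1/2}\partial_tv_n\rangle-\langle I\rho\rangle$,
we get
$$
|\zeta|XI\le2h^{-1/2}\varpi\,m_nI+\langle|\rho|\rangle .
$$
The right-hand side tends to zero in measure by \eqref{mn}. By \eqref{anti},
so does $XI$, and hence $\int XI\,d\nu_n\to0$. Let $X_i$ be the value of $X$
on the $i$th step, with $X_i=0$ if $t_i\ge\tau_n$. By the Cauchy--Schwarz
inequality,
\begin{align*}
\int I\,d\nu_n&=h\sum_iE\int_{|x|\le M}X_i\,dx
\le N\Big(h\sum_iE\int_{|x|\le M}X_i^2\,dx\Big)^{1/2}\\
&=N\Big(\int XI\,d\nu_n\Big)^{1/2}\to0 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{smooth}
For every $\eps>0$ there are predictable processes $\hat B=(\hat B^{kl})$,
depending on $n$, and measurable processes $\pi_n\ge0$ such that
\begin{gather}
\|\hat B\|_{2,p}\le N_\eps,\qquad
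\|\hat B(t)-\hat B(s)\|_{2,p}\le N_\eps\|v_n(t)-v_n(s)\|_p,\label{hat1}\\
\|B-\hat B\|_p+\|(b-b_n)(v_n)\|_p\le N\|v_n-v\|_p+\pi_n,\label{hat2}\\
\limsup_{n\to\infty}E\int_0^{\tau_n}\Lambda^p\pi_n^p\,dt\le N\eps .
\label{hat3}
\end{gather}
Here $N$ is independent of $\eps$, and $N_\eps$ is independent of $n$.
\end{lemma}

\begin{proof}
For $\psi\in C^\infty_0(\bR,\bR^m)$ with $|\psi|\le K$, put
$$
\Theta_n=\sum_{k,l}|g^l||Dg^k-\psi^k|+|b-b_n| .
$$
Then $\Theta_n(y)\le N_0|g(y)|\le N_1|y|$, with constants independent of
$\psi$ and $n$. Hence
$$
\Theta_n(v_n)\le N_1|v_n-v|+\min(\Theta_n(v_n),N_1|v|).
$$
Let $\tilde\pi_n$ be the $L_p$ norm of this minimum. Each path of $v$ is
compact in $L_p$, so we can fix $M$ such that $EW\le\eps$, where
$$
W=R^p\wedge\sup_{t\le T}\int|v|^pI_{\{|x|>M\}\cup\{|v|>M\}}\,dx .
$$
For $M',\delta>0$ let $\Gamma_n=\{y:|y|\le M',\ \Theta_n(y)>\delta\}$. The
set $\{x:|v_n|>M'\}$ has measure at most $((R+1)/M')^p$. Therefore
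$$
\tilde\pi_n^p\le N_1^pW
+N_M\Big((M')^{-p}+\delta^p+\int_{|x|\le M}I_{\Gamma_n}(v_n)\,dx\Big).
$$
Fix $M'$ and $\delta$ so that $N_M((M')^{-p}+\delta^p)\le\eps$.

Under $(C)$, choose $\psi$ uniformly close to $Dg$ on $[-M',M']$. Then
$\Gamma_n$ is empty for large $n$. Under $(L)$, choosing $\psi$ close to $Dg$
in $L_1(-M',M')$ makes $\limsup_n|\Gamma_n|$ as small as we wish. Also
$\Gamma_n\subset\{|g|\ge\delta/N_0\}$ and, since $q=2p$,
$$
E\int_0^{\tau_n}\Lambda^p\int_{|x|\le M}I_{\Gamma_n}(v_n)\,dx\,dt
\le N_M\,\nu_n(v_n\in\Gamma_n)^{1/2}.
$$
By Lemma \ref{occ}, in both cases we can fix $\psi$ so that $\tilde\pi_n$
satisfies \eqref{hat3}.

The functions $g^l\psi^k$ are Lipschitz and vanish at zero, so
$(g^l\psi^k)(v_n)$ is bounded in $H^1_p$. Put
$\hat B^{kl}=e^{r^2\Delta}[(g^l\psi^k)(v_n)]$. We take $r>0$, independent of
$n$, so small that the smoothing changes these functions by at most
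$\eps^{1/p}$ in $L_p$. The assertions now hold with
$\pi_n=N(\tilde\pi_n+\eps^{1/p})$.
\end{proof}

\section{Proof of the main results}

\textit{Proof of Theorem \ref{thm4}.}
We keep the notation of Section 3. Fix $R\ge1$ and $\eps>0$, and take
$\hat B$ and $\pi_n$ from Lemma \ref{smooth}. Constants $N$ do not depend on
$\eps$ or $n$. By $e_n$ we denote any nonnegative process such that
$E\int_0^{\tau_n}e_n^p\,dt\to0$ for fixed $R$ and $\eps$.

\textit{Step 1.} We introduce a second corrector,
$$
Q(t)=\alpha^2\int_0^t\hat B^{kl}Ds^{kl}_n\,dr,\qquad
\kappa_n=\sup_{t\le\tau_n}\|Q(t)\|_{2,p}.
$$
By \eqref{hat1} and H\"older's inequality,
$\|Q(t)-Q(s)\|_{2,p}\le N_\eps|t-s|^{1-1/p}$. For $\delta>0$ let
$[t]=\delta\lfloor t/\delta\rfloor$. Comparing $\hat B(t)$ with
$\hat B([t])$, we get
$$
\kappa_n\le N_\eps\int_0^{\tau_n}\|v_n(t)-v_n([t])\|_p\,\Lambda\,dt
+N_\eps(1+T/\delta)\sup_{t\le T}|s_n| .
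$$
By \eqref{time} and H\"older's inequality, the expectation of the integral is
at most $N(\delta^{1/2}+r_n)$. Letting $n\to\infty$ and then $\delta\to0$, we
see that $\kappa_n\to0$ in probability. Since $\kappa_n\le N_\eps$, we have
$E\kappa_n^p\to0$. By interpolation, $\|Q\|_{\cV(\tau_n)}\to0$ in
probability.

Put $z=\bar v_n-Q-v$. Then $v_n-v=z+Q-\alpha\Pi$, and by \eqref{Pi}
\begin{equation}\label{close}
\|v_n-v-z\|_{1,p}\le N(\kappa_n+r_n).
\end{equation}
By \eqref{bar} and \eqref{v}, $z(0)=0$ and
$dz=(Lz+F_0+F)\,dt+\tilde G^k\,dw^k$, where
\begin{gather*}
F_0=f(v+z)-f(v),\qquad
\tilde G=(\alpha+\beta)(g(v_n)-g(v))+\alpha\Sigma,\\
F=f(v_n)-f(v+z)+LQ+\alpha^2(B^{kl}-\hat B^{kl})Ds^{kl}_n
+c_0(b-b_n)(v_n)+\alpha\cE .
\end{gather*}
The processes $\Lambda(\kappa_n+r_n)$ and $r_n\|Y\|_p$ are of type $e_n$.
Hence \eqref{hat2} and \eqref{close} give
\begin{equation}\label{F}
\|F-\alpha\cE\|_p\le N\Lambda(\|z\|_p+\pi_n)+e_n .
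\end{equation}

\textit{Step 2.} In this step we assume $(A4)$(a) and prove that
\begin{equation}\label{weak}
E\sup_{t\le\tau_n}\|v_n-v\|^p_p
+E\int_0^{\tau_n}\|v_n-v\|^p_{1,p}\,dt\to0 .
\end{equation}
By \eqref{basic}, $\cK_0(r_n,G)+\cK_{-1}(r_n,B)\le Nr_n$. So \eqref{err} with
$j=1$, \eqref{close} and \eqref{F} imply
$$
\|F\|_{-1,p}+\|\tilde G\|_p\le N\Lambda(\|z\|_p+\pi_n)+e_n .
$$
By Lemma \ref{stab} and \eqref{hat3},
$\limsup_n\|z\|^p_{\cH^1_p(\tau_n)}\le N\eps$. By \eqref{emb} and
\eqref{close}, the upper limit of the left-hand side of \eqref{weak} is at
most $N\eps$. That expression does not depend on $\eps$, so \eqref{weak}
follows.

\textit{Step 3.} We claim that in all cases
\begin{equation}\label{gdiff}
\|g(v_n)-g(v)\|_{1,p}\le N\|v_n-v\|_{1,p}+\rho_n,\qquad
E\int_0^{\tau_n}\Lambda^p\rho_n^p\,dt\to0 .
\end{equation}
Under $(A4)$(b) or (c) we can take $\rho_n=0$, by Lemma \ref{comp}. So assume
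$(A4)$(a).

Under $(C)$, take $\rho_n=N\|(Dg(v_n)-Dg(v))v_x\|_p\le N$. Each path of $v$
is compact in $H^1_p$, and $Dg$ is bounded and continuous. By dominated
convergence along subsequences,
$$
\lim_{\delta\to0}\ \sup_{t\le T}\ \sup_{\|y-v(t)\|_p\le\delta}
\|(Dg(y)-Dg(v(t)))v_x(t)\|_p=0 .
$$
By \eqref{weak}, $\sup_{t\le\tau_n}\rho_n\to0$ in probability, which proves
\eqref{gdiff}.

Under $(L)$, take $\rho_n=\|g(v_n)-g(v)\|_{1,p}\le N$. By \eqref{weak} and the
continuity assertion of Lemma \ref{comp}$(i)$, $\rho_nI_{t\le\tau_n}\to0$ in
the measure $dP\,dt$. Since $\int_0^{\tau_n}\Lambda^{2p}\,dt\le R$, the
Cauchy--Schwarz inequality gives \eqref{gdiff}.

\textit{Step 4.} We turn to the top norm. By Lemma \ref{comp}$(i)$, each path
of $g(v)$ is compact in $H^1_p$, so
$\sup_{t\le T}\cK_1(r_n,g(v(t)))\to0$. By dominated convergence,
$\Lambda\cK_1(r_n,g(v))$ is of type $e_n$. Moreover,
\begin{gather*}
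\cK_1(r_n,G)\le\|g(v_n)-g(v)\|_{1,p}+\cK_1(r_n,g(v)),\\
\cK_0(r_n,B)\le\|B-\hat B\|_p+N_\eps r_n .
\end{gather*}
We insert these bounds in \eqref{err} with $j=2$ and in \eqref{Pi}, and use
\eqref{hat2}, \eqref{close}, \eqref{F} and \eqref{gdiff}. The result is
$$
\|F\|_p+\|\tilde G\|_{1,p}\le N\Lambda(\|z\|_{1,p}+\pi_n)+e_n,\qquad
\|\Pi\|_{2,p}\le N\|z\|_{1,p}+e_n .
$$
Lemma \ref{stab} and \eqref{hat3} give
\begin{equation}\label{top}
\limsup_{n\to\infty}\|z\|^p_{\cH^2_p(\tau_n)}\le N\eps .
\end{equation}
By \eqref{interp} and \eqref{Pi}, $\|\Pi\|_{\cB}\le Nr_n^{2/p}$. Thus
\eqref{emb}, \eqref{top} and Step 1 show that
$\limsup_nE\|z+Q-\alpha\Pi\|^p_{\cX(\tau_n)}\le N\eps$. Since $\eps$ is
arbitrary,
\begin{equation}\label{Xconv}
E\|v_n-v\|^p_{\cX(\tau_n)}\to0 .
\end{equation}

\textit{Step 5.} Let $p>2$. Choose $\theta'$ with
$\theta/\mu<\theta'<1/2-1/p$. By \eqref{bound} and \eqref{emb}, applied with
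other admissible exponents, $\bar v_n$ is bounded in probability in
$C^{\theta'}([0,\tau_n],L_p)$. Lemma \ref{ops} gives
\begin{align*}
\|\Pi(t)-\Pi(s)\|_p&\le N|\xi(t)-\xi(s)|+Nr_n\|v_n(t)-v_n(s)\|_p,\\
\|\Pi(t)-\Pi(s)\|_{1,p}&\le N|\xi(t)-\xi(s)|+N\|v_n(t)-v_n(s)\|_p .
\end{align*}
By the first inequality and $(A6)$, $v_n=\bar v_n-\alpha\Pi$ is bounded in
probability in $C^{\theta'}([0,\tau_n],L_p)$ for large $n$. By the second,
$\Pi$ is bounded in probability in $C^{\theta'}([0,\tau_n],H^1_p)$. Since
$\|\Pi\|_{1,p}\le Nr_n$, it tends to zero in probability in
$C^{\theta/\mu}([0,\tau_n],H^1_p)$. Now \eqref{Pi} and the inequality
$\|y\|_{2-\mu,p}\le N\|y\|^\mu_{1,p}\|y\|^{1-\mu}_{2,p}$ show that
$\|\Pi\|_{\cV(\tau_n)}\to0$ in probability. Combining this with Step 1,
\eqref{top} and \eqref{emb}, we conclude that
$\|v_n-v\|_{\cV(\tau_n)}\to0$ in probability.

\textit{Step 6.} On $\{\tau_n<\sigma_n\}$ we have
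$\|v_n(\tau_n)-v(\tau_n)\|_{1,p}=1$. So \eqref{Xconv} gives
$P(\tau_n<\sigma_n)\to0$. By $(A6)$, Lemma \ref{polylem} and the continuity of
$v$ in $H^1_p$, we have $\limsup_nP(\sigma_n<T)\to0$ as $R\to\infty$. Hence
\begin{equation}\label{tau}
\lim_{R\to\infty}\limsup_{n\to\infty}P(\tau_n<T)=0,
\end{equation}
and the theorem follows from Steps 4 and 5.\qed

\medskip
\textit{Proof of Theorem \ref{thm1}.}
This is Theorem \ref{thm4} with $(\alpha,\beta)=(1,0)$.\qed

\medskip
\textit{Proof of Theorem \ref{thm2}.}
We follow the scheme of \cite{M86,Y}. By $(S)$, $b$ is Lipschitz, so
$$
\bar f(y)=f(y)-\tfrac12b(y)+g^k(y)D\varphi^k
$$
satisfies $(A2)$. Lemmas \ref{wp} and \ref{stab}, with no noise, show that
$\cR(\varphi)$ is well defined and depends continuously on
$D\varphi\in L_\infty$. We take $b_n=b$ and the polygonal $w_n$.

\textit{Step 1.} By uniqueness, $u_n=\cR(w_n)$ almost surely. By
Theorem \ref{thm1}, $u$ belongs almost surely to the closure of the set of all
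$\cR(\varphi)$, which gives one inclusion. Also, $\cR(w_n)$ is a fixed
continuous function of finitely many increments of $w$. Therefore the law of
$u$ in $C([0,T],L_p)$ does not depend on the stochastic basis. Note that
balls of $\cY$ are Borel subsets of $C([0,T],L_p)$.

\textit{Step 2.} Fix $\varphi$ and $\delta>0$. Apply Theorem \ref{thm4} with
$\bar f$ in place of $f$ and $(\alpha,\beta)=(-1,1)$, so that $c_0=-1/2$.
Then $v=\cR(\varphi)$ and
$$
dv_n=[Lv_n+f(v_n)]\,dt+g^k(v_n)\,d\bar w^k,\qquad\bar w=w-w_n+\varphi .
$$
Fix $n$ such that $P(\|v_n-\cR(\varphi)\|_{\cY}<\delta)>0$. Since
$Dw_n-D\varphi$ is bounded, Girsanov's theorem gives a probability measure
$\bar P$, equivalent to $P$, under which $\bar w$ is a Wiener process on
$[0,T]$. Let $\bar u$ be the solution of \eqref{spde} of class $\cH^2_p(T)$
on this new basis.

Let $\sigma$ be the minimum of $T$ and the first time at which
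$\int_0^t\|v_n\|^p_{2,p}\,ds$ reaches a given level. On the new basis, $v_n$
is a solution of class $\cH^2_p(\sigma)$. Letting the level grow, we get
$v_n=\bar u$ from Lemma \ref{wp}. By Step 1,
$$
P(\|u-\cR(\varphi)\|_{\cY}<\delta)
=\bar P(\|v_n-\cR(\varphi)\|_{\cY}<\delta)>0 .
$$
The support is closed, so this proves the other inclusion.\qed

\medskip
\textit{Proof of Theorem \ref{thm3}.}
We use the notation of Section 3 with $v=u$ and $v_n=u_n$. Conditions $(C)$
and $(A4)$(c) hold.

\textit{Step 1.} Let $\tau$ be the minimum of $\tau_n$ and the first time at
which $|\xi|+|s_n|\ge R\eps_n$. Then \eqref{tau} holds with $\tau$ in place of
$\tau_n$. Since $p>d$, we have $|u|+|u_n|\le N$ on $(0,\tau]$. Because $g$ is
now smooth, we can use the unsmoothed correctors of \cite{Y}:
$$
\Psi=s^{kl}_nb^{kl}(u)-\xi^kg^k(u_n),\qquad z=u_n-u-\Psi .
$$
It\^o's formula, applied for almost every $x$, gives
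\begin{align*}
dz={}&\big[Lz+L\Psi+f(u_n)-f(u)+(b^{kl}(u_n)-b^{kl}(u))Ds^{kl}_n\\
&\quad+\xi^kY^k-s^{kl}_nW^{kl}\big]\,dt\\
&+\sum_{i=1}^m\big[g^i(u_n)-g^i(u)-s^{kl}_n(g^iDb^{kl})(u)\big]\,dw^i,
\end{align*}
where $W^{kl}=Db^{kl}(u)(Lu+f(u))+\frac12(|g|^2D^2b^{kl})(u)$. By
Lemma \ref{comp},
$$
\|\Psi\|_{1,p}\le N\eps_n,\qquad
\|\Psi\|_{2,p}\le N\eps_n(\|u\|_{2,p}+\|u_n\|_{2,p}),
$$
and the last bound also holds with $\cB$ in place of $H^2_p$. By the same
lemma and \eqref{basic}, the hypotheses of Lemma \ref{stab} hold with $j=2$,
$F_0=f(u+z)-f(u)$, the weight $N\Lambda$, and
$$
\rho=N\eps_n(\Lambda+\|u\|_{2,p}+\|u_n\|_{2,p}+\|f(0)\|_p).
$$
By \eqref{bound}, $\|z\|_{\cH^2_p(\tau)}\le N\eps_n$. Also
$\|\Psi\|_{\cX(\tau)}\le N\eps_n(\|u\|_{\cX(T)}+\|u_n\|_{\cX(T)})$, and the
last sum is bounded in probability by Theorem \ref{thm1}. In view of
\eqref{emb}, this proves $(i)$.

\textit{Step 2.} The first assertion of $(ii)$ follows from
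Lemma \ref{polylem}. For the lower bound, fix $k$, and let $\iota$ be the
first $i\ge1$ with $\Delta^k_i\ge\eps_n$. These events are independent, and
for large $n$ each has probability at least $n^{-2/3}$. So the stopping time
$t_\iota$ tends to zero in probability. The Gaussian tail asymptotics and the
independence of the coordinates show that $\Delta_\iota/\eps_n$ tends in
probability to the $k$th basis vector.

Consider the increments over $J=[t_\iota,t_\iota+h]$. By \eqref{bound},
\eqref{tau} and H\"older's inequality, the integrals of $A$ and of $Lu+f(u)$
over $J$ are $O_P(h^{1-1/p})$ in $L_p$. Since $t_\iota$ is a stopping time,
the stochastic integral of $g(u)$ over $J$ is $O_P(h^{1/2})$ in $L_p$. Both
orders are $o(\eps_n)$. The remaining part of the increment of $u_n$ is
$$
\varkappa(\Delta_\iota)\cdot h^{-1}\int_Jg(u_n)\,dt,
$$
and $\sup_{t\in J}\|g(u_n(t))-g(u_0)\|_p\to0$ in probability by
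Theorem \ref{thm1}. Therefore
$$
\eps_n^{-1}\|(u_n-u)(t_\iota+h)-(u_n-u)(t_\iota)\|_p\to\|g^k(u_0)\|_p
$$
in probability. On the event $\{t_\iota+h\le T\}$, the left-hand side is at
most $2\eps_n^{-1}\sup_{t\le T}\|u_n-u\|_p$. This proves $(ii)$.\qed

\section{Appendix A}

The following facts are of a standard kind; compare Appendix A of \cite{Y}.

\begin{lemma}\label{polylem}
Let $w_n$ be the polygonal approximation. For $q\ge1$ and $t\le T$,
$$
E|\delta w_n(t)|^q+E|hDw_n(t)|^q\le N_qh^{q/2},\qquad
E\int_0^T|Ds_n|^q\,dt\le N_q .
$$
Moreover, $\|\delta w_n\|_{C^\eps[0,T]}=O_P(1)$ for $\eps<1/2$, and
$$
\sup_{t\le T}(|\delta w_n|+|s_n|)=O_P\big((n^{-1}\log n)^{1/2}\big).
$$
In particular, $(A6)$ holds.
\end{lemma}

\begin{proof}
Outside an event of probability at most $Nne^{-n/2}$, no increment up to time
$T$ is truncated. In that case, for $t\in(t_i,t_{i+1}]$,
\begin{equation}\label{explicit}
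\delta w_n(t)=w(t)-w(t_i)+(1-n(t-t_i))\Delta_i,\qquad Dw_n(t)=n\Delta_i .
\end{equation}
Since always $|w_n|\le Nn$ on $[0,T]$ and $|hDw_n|\le|\Delta_i|$, the moment
bounds follow.

For the other assertions we may assume \eqref{explicit}. Then $w_n$ is a
delayed linear interpolation of $w$, which gives the H\"older bound. L\'evy's
modulus of continuity gives the bound for $\sup|\delta w_n|$. For $i\ge1$,
\eqref{explicit} shows that
$E\,\delta w^k_n(t)Dw^l_n(t)=(1-n(t-t_i))\delta_{kl}$. Hence the increments
$s_n(t_{i+1})-s_n(t_i)$, $i\ge1$, are centered. Their second moments are at
most $Nh^2$, and those with indices of the same parity are independent.
By Kolmogorov's inequality, $\max_{t_i\le T}|s_n(t_i)|=O_P(h^{1/2})$. Within
one step, $s_n$ changes by at most
$h^{1/2}(\int_0^T|Ds_n|^2\,dt)^{1/2}=O_P(h^{1/2})$.
\end{proof}

\section{Appendix B}

\begin{lemma}\label{comp}
Let $\phi:\bR\to\bR$ satisfy $\phi(0)=0$.

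$(i)$ If $\phi$ is Lipschitz, then
$\|\phi(y)\|_{1,p}\le N\|D\phi\|_\infty\|y\|_{1,p}$, and $y\mapsto\phi(y)$ is
continuous on $H^1_p$.

$(ii)$ If $p>d$, $\phi\in C^1$ and $D\phi$ is locally Lipschitz, then
$y\mapsto\phi(y)$ is Lipschitz on bounded subsets of $H^1_p$.

$(iii)$ If $\phi\in C^2$ and $|y|\le R$, then
$\|\phi(y)\|_{2,p}\le N\|y\|_{2,p}$ and
$\|\phi(y)\|_{\cB}\le N\|y\|_{\cB}$, where $N$ depends on $\phi$ and $R$.
\end{lemma}

\begin{proof}
$(i)$ The bound follows from the chain rule. On balls, the continuity is the
theorem of M.~Marcus and V.~Mizel \cite{MM}. Outside a large ball we use
$|\phi(y)|+|\phi(y)_x|\le N(|y|+|y_x|)$.

$(ii)$ Write
$$
(\phi(y)-\phi(y'))_x=D\phi(y)(y-y')_x+(D\phi(y)-D\phi(y'))y'_x
$$
and use the embedding $H^1_p\subset L_\infty$.

$(iii)$ The first bound follows from the chain rule and the
Gagliardo--Nirenberg inequality
$\|y_x\|^2_{2p}\le N\|y\|_\infty\|y\|_{2,p}$. For the second, put
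$y_t=e^{t\Delta}y$ for $0<t\le1$. Then $|y_t|\le R$, so
$$
\|\phi(y)-\phi(y_t)\|_p+t\|\phi(y_t)\|_{2,p}
\le N(\|y-y_t\|_p+t\|y_t\|_{2,p}).
$$
The left-hand side dominates the $K$-functional of $\phi(y)$ for the couple
$(L_p,H^2_p)$. The right-hand side is equivalent to the $K$-functional of
$y$. The bound now follows from the definition of $\cB$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DGT} A.~Deya, M.~Gubinelli, S.~Tindel,
\emph{Non-linear rough heat equations},
Probab. Theory Related Fields 153 (2012), 97--147.

\bibitem{GL} L.~Galeati, C.~Ling,
\emph{Stability estimates for singular SDEs and applications},
arXiv:2208.03670.

\bibitem{G88} I.~Gy\"ongy,
\emph{On the approximation of stochastic differential equations},
Stochastics 23 (1988), 331--352.

\bibitem{G88b} I.~Gy\"ongy,
\emph{On the approximation of stochastic partial differential equations I},
Stochastics 25 (1988), 59--85.

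\bibitem{GS} I.~Gy\"ongy, P.R.~Stinga,
\emph{Rate of convergence of Wong--Zakai approximations for stochastic
partial differential equations}, arXiv:1209.2989.

\bibitem{KP} P.E.~Kloeden, E.~Platen,
\emph{Numerical Solution of Stochastic Differential Equations},
Springer, 1992.

\bibitem{Kr} N.V.~Krylov, \emph{An analytic approach to SPDEs}, in:
Stochastic Partial Differential Equations: Six Perspectives,
Math. Surveys Monogr. 64, Amer. Math. Soc., 1999, 185--242.

\bibitem{KKM} A.~Kumar, K.~Kinra, M.T.~Mohan,
\emph{Wong--Zakai approximation for a class of SPDEs with fully local
monotone coefficients and its application}, arXiv:2305.02376.

\bibitem{LRS} C.~Ling, S.~Riedel, M.~Scheutzow,
\emph{A Wong--Zakai theorem for SDEs with singular drift}, arXiv:2109.12158.

\bibitem{MZ} T.~Ma, R.~Zhu,
\emph{Wong--Zakai approximation and support theorem for SPDEs with locally
monotone coefficients}, J. Math. Anal. Appl. 469 (2019), 623--660.

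\bibitem{M85} V.~Mackevi\v cius,
\emph{$S^p$-stability of solutions of symmetric stochastic differential
equations}, Lithuanian Math. J. 25 (1985).

\bibitem{M86} V.~Mackevi\v cius,
\emph{On the support of the solution of stochastic differential equations},
Lithuanian Math. J. 26 (1986).

\bibitem{MM} M.~Marcus, V.J.~Mizel,
\emph{Every superposition operator mapping one Sobolev space into another is
continuous}, J. Funct. Anal. 33 (1979), 217--229.

\bibitem{NT} T.~Nakayama, S.~Tappe,
\emph{Wong--Zakai approximations with convergence rate for stochastic partial
differential equations}, arXiv:1907.06202.

\bibitem{NVW} J.~van Neerven, M.~Veraar, L.~Weis,
\emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. 40 (2012), 788--812.

\bibitem{SV} D.W.~Stroock, S.R.S.~Varadhan,
\emph{On the support of diffusion processes with applications to the strong
maximum principle}, Proc. Sixth Berkeley Sympos. Math. Statist. Probab.,
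Vol.~III, 1972, 333--359.

\bibitem{WZ} E.~Wong, M.~Zakai,
\emph{On the convergence of ordinary integrals to stochastic integrals},
Ann. Math. Statist. 36 (1965), 1560--1564.

\bibitem{Y} T.~Yastrzhembskiy,
\emph{Wong--Zakai approximation and support theorem for semilinear SPDEs with
finite dimensional noise in the whole space}, arXiv:1808.07584.

\end{thebibliography}

\end{document}
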